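\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymptotically flat self-sustained phantom wormholes in semi-classical gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phantom energy violates the null energy condition and may therefore hold open a traversable wormhole. Garattini and Lobo proposed that such a wormhole could be sustained by the one loop energy density of its own gravitons. They studied the resulting equation at the throat, and concluded that the equation of state parameter $\omega(r)$ must have a steep positive slope there. We treat the same equation on the whole space, without further approximation. For every renormalization scale $\mu_0$ up to four Planck masses we find all of its wormhole solutions. Each throat value $\omega_0<-1$ belongs to exactly one of them, which is geodesically complete and asymptotically flat, has a finite mass, and has a throat radius given in closed form. For arbitrary $\mu_0$, we prove that no phantom throat with a positive slope extends to an asymptotically flat wormhole. Those that do extend obey the optimal bound $r_0\omega'(r_0)<-4$. The phantom energy is confined to $r<1.58/\mu_0$, and its region ends at a pole of $\omega$ rather than at the phantom divide. The role of the prescription adopted for the pressure is also examined.
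\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{observations} has drawn attention to fluids with a negative equation of state parameter $\omega=p/\rho$. The case $\rho>0$, $\omega<-1$, known as phantom energy \cite{Caldwell}, violates the null energy condition. This violation is required at the throat of a traversable wormhole \cite{Morris}, and wormholes supported by phantom energy were constructed in Refs.~\cite{phantomWH}. Asymptotically flat examples, some with a radially varying $\omega(r)$, may be found in Refs.~\cite{flatWH}. In these classical models the matter distribution, or the geometry, is chosen freely.

That freedom is lost if the source is the quantum vacuum of the wormhole itself. Hochberg, Popov and Sushkov \cite{Hochberg} integrated the semi-classical equations numerically with an approximate scalar stress-energy tensor, and Khusnutdinov and Sushkov \cite{Khusn} imposed an energy balance on a short-throat geometry. Long wormholes supported by charged fermions and a magnetic flux were found in Ref.~\cite{MMP}. More recently, the scalar vacuum stress was evaluated at the throat of a fixed zero-tidal wormhole \cite{Jiang}, and the backreaction on a topological wormhole was treated perturbatively \cite{Prokopec}.

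Garattini \cite{Garattini,Garattini1} proposed to dispense with matter fields, and to balance the classical energy of a given wormhole against the one loop energy of its gravitons. Garattini and Lobo \cite{GL} imposed this balance on the energy densities, which gives access to the phantom regime. They evaluated the equation and its first derivative at the throat $r_0$, and reported that self-sustained phantom throats exist, but only if $\omega'(r_0)$ is large and positive. They pointed out that the geometry away from the throat remained unknown. The later studies in noncommutative geometry \cite{GL2} and Gravity's Rainbow \cite{Garattini3} also work at the throat. The closest step towards a global analysis is Ref.~\cite{GL3}, where the Rainbow version of the balance was read as a differential equation for the form function and integrated in two limiting regimes. The low energy solutions found there are not asymptotically flat. The high energy one assumes trans-Planckian effective masses, which cannot hold at large distances. To our knowledge, no complete wormhole has been shown to satisfy the equation of Ref.~\cite{GL}.

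In this work we show that such wormholes exist, and we classify them for all renormalization scales $\mu_0\le4.03\,m_P$, where $m_P=G^{-1/2}$. There is then exactly one solution for each throat radius above an explicit minimum, and none otherwise. All of these solutions are asymptotically flat, and each value $\omega(r_0)<-1$ occurs exactly once. The global problem also reverses the conclusion of Ref.~\cite{GL} on the slope: whatever the value of $\mu_0$, an asymptotically flat phantom wormhole has $r_0\omega'(r_0)<-4$. We take the one loop energy density from Ref.~\cite{GL}, and our statements concern that model.

The paper is organized as follows. In Section~\ref{sec:field} we set up the equations and determine the phantom throats. In Section~\ref{sec:self} we continue the throats to infinity. Section~\ref{sec:eos} deals with the equation of state and the pressure, and Section~\ref{sec:conclusion} contains our conclusions. Two longer estimates are left to the Appendices.

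\section{Field equations and throat solutions}
\label{sec:field}

Consider the static and spherically symmetric line element
\begin{equation}
ds^2=-e^{2\Phi(r)}dt^2+\frac{dr^2}{1-b(r)/r}+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\,.
\label{metric}
\end{equation}
As in Ref.~\cite{GL} we set $\Phi=0$, so that the Einstein equations give
\begin{equation}
\rho=\frac{b'}{8\pi Gr^2}\,,\qquad p_r=-\frac{b}{8\pi Gr^3}\,,\qquad
p_t=\frac{b-rb'}{16\pi Gr^3}\,,\qquad \omega=\frac{p_r}{\rho}=-\frac{b}{rb'}\,.
\label{efe}
\end{equation}
A wormhole is described by a $C^1$ function $b$ on $[r_0,\infty)$ with $b(r_0)=r_0$, $b'(r_0)<1$, and $b<r$ for $r>r_0$. Two copies of this region are joined at the throat. The wormhole is asymptotically flat if $b/r\to0$. Whenever the slope $\omega'$ is discussed, $b$ is taken to be $C^2$.

After zeta function regularization and renormalization, the wormhole is self-sustained if \cite{GL,GL2}
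\begin{equation}
\frac{b'}{Gr^2}=\frac{1}{16\pi^2}\sum_{i=1}^{2}U_i^2\ln\frac{|U_i|}{M^2}\,,\qquad
M^2=\frac{4\mu_0^2}{\sqrt e}\,.
\label{self}
\end{equation}
Here $G=G_0(\mu_0)>0$ is the renormalized Newton constant, and the Lichnerowicz potentials are
\begin{equation}
U_1=\frac{6}{r^2}\left(1-\frac br\right)-\frac{3}{2r^2}\left(b'-\frac br\right),\qquad
U_2=\frac{6}{r^2}\left(1-\frac br\right)-\frac{3}{2r^2}\left(\frac{b'}{3}+\frac br\right).
\end{equation}
The extremum condition of Ref.~\cite{GL} is the radial derivative of Eq.~(\ref{self}) at the throat. It is therefore satisfied automatically by a $C^2$ solution.

It is convenient to define
\begin{equation}
u=\frac br\,,\quad q=b'\,,\quad z=\frac{1}{M^2r^2}\,,\quad y=uz\,,\quad P=qz\,,\quad
\lambda=\frac{16\pi^2}{GM^2}\simeq65.09\,\frac{m_P^2}{\mu_0^2}\,.
\end{equation}
Thus $\omega=-u/q$, and phantom energy corresponds to $0<q<u$. The rescaled potentials are
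\begin{equation}
A=\frac{U_1}{M^2}=6z-\frac92y-\frac32P\,,\qquad C=\frac{U_2}{M^2}=6z-\frac{15}2y-\frac12P\,,
\label{AC}
\end{equation}
and they obey
\begin{equation}
A-C=3y-P\,,\qquad 12z=5A-3C+6P\,,\qquad
z-y=\frac{A+C+2P}{12}=\frac{6z-A+3C}{18}\ge0\,.
\label{lin}
\end{equation}
With $h(x)=x^2\ln|x|$, Eq.~(\ref{self}) becomes
\begin{equation}
\mathcal H\equiv h(A)+h(C)-\lambda P=0\,.
\label{H}
\end{equation}
This is an implicit first order equation for $b$, with the single parameter $\lambda$. It can be solved locally for $b'$ wherever
\begin{equation}
D\equiv-2\,\frac{\partial\mathcal H}{\partial P}=2\lambda+3h'(A)+h'(C)
\label{D}
\end{equation}
is nonzero. Let a dot denote $r\,d/dr$, so that $\dot u=q-u$ and $\dot y=P-3y$. Differentiating Eq.~(\ref{H}), and using $xh'=2h+x^2$, we obtain
\begin{equation}
zD\,\dot q=-J\,,\qquad J=4E+3(P-y)\left[3h'(A)+5h'(C)\right],\qquad E=A^2+C^2+\lambda P\,.
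\label{J}
\end{equation}

We shall need some elementary properties of $h$. It is even and $C^1$, and $h\ge-1/(2e)$. For $x>0$ we have $h'=x(2\ln x+1)$ and $h''=2\ln x+3$. On this half-line $h'$ is negative only for $x<e^{-1/2}$, and it attains its minimum $-2x_0$ at $x_0=e^{-3/2}\simeq0.2231$. In particular, $|h'(x)|\le h'(X)$ whenever $|x|\le X$ and $X\ge1$. We also define
\begin{equation}
\varphi(x)=h(x)-\frac{\lambda x}{2}\,,\qquad K_*\ln K_*=\frac\lambda2\,.
\end{equation}
Then $K_*>1$, $h'(K_*)=\lambda+K_*$, and $\varphi$ is negative on $(0,K_*)$ and positive beyond. The difference $\lambda-K_*=K_*(2\ln K_*-1)$ increases with $\lambda$ and vanishes at $\lambda=\sqrt e$. At $\lambda=4$ we have $2.3<K_*<2.35$, so that
\begin{equation}
2\lambda-6x_0-h'(K_*)=\lambda-K_*-6x_0>0\qquad\text{for }\lambda\ge4\,.
\label{four}
\end{equation}

Two consequences of Eq.~(\ref{H}) will be used repeatedly. The first is
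\begin{equation}
0<q\le u\le1\ \text{ and }\ D\le0\qquad\Longrightarrow\qquad C<-\max(1,A)\ \text{ and }\ J>0\,.
\label{lemma}
\end{equation}
Indeed, under these hypotheses $A=6(z-y)+\frac32(y-P)\ge0$ and $A>C$, while $P>0$ forces $\max(A,|C|)>1$. If $|C|\le A$, then $D\ge2\lambda+2h'(A)>0$, which is excluded. Hence $C<-\max(1,A)$. This gives $3h'(A)+5h'(C)<0$, and so $J\ge4E>0$. By Eq.~(\ref{J}), $D$ cannot vanish on a $C^2$ solution at a point where $0<q\le u$.

The second consequence concerns an asymptotically flat end, where $y,z\to0$. Since $h$ grows faster than linearly, $P$ remains bounded. Its limit points form a connected set of zeros of $h(3P/2)+h(P/2)-\lambda P$, so $P$ converges. A nonzero limit would give $|b|\sim r^3$. Therefore, at a flat end,
\begin{equation}
A,\,C,\,P\to0\,,\qquad D\to2\lambda>0\,.
\label{end}
\end{equation}

Consider now a phantom throat, where $u=1$ and $q=-1/\omega_0\in(0,1)$. Writing $K=-C$, we have
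\begin{equation}
A=az\,,\quad K=kz\,,\qquad a=\tfrac32(1-q)\,,\quad k=\tfrac12(3+q)\,.
\end{equation}
Here $K-A=2P>0$, so that $K>\max(1,A)$. With $S=a^2+k^2$ and $L=a^2\ln a+k^2\ln k$, Eq.~(\ref{H}) reads $S\ln z+L=\lambda q/z$. This has exactly one root, and in terms of the Lambert function $W$ we find
\begin{equation}
r_0^2=\frac{G\,S}{16\pi^2q}\;W\!\left(\frac{\lambda q}{S}\,e^{L/S}\right).
\label{radius}
\end{equation}
The root $z(q)$ satisfies $dz/dq=z^2D/(2E)$. It tends to $2/3$ as $q\to0$, and to $K_*/2$ as $q\to1$. The throat equation may also be written as
\begin{equation}
\varphi(K)=-h(A)-\frac{\lambda A}{2}\le-A\left(\frac\lambda2-\frac1e\right).
\label{throat}
\end{equation}
For $\lambda\ge4$ this gives $K<K_*$, and then $D>0$ by Eq.~(\ref{four}). In this range, therefore, $r_0$ decreases strictly as $\omega_0$ increases from $-\infty$ to $-1$. It covers the interval $(r_{\min},r_{\max})$, where
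\begin{equation}
r_{\min}=\frac1M\sqrt{\frac{2}{K_*}}=\frac{1}{2\pi}\sqrt{G\,W(\lambda/2)}\,,\qquad
r_{\max}=\frac1M\sqrt{\frac32}\simeq\frac{0.786}{\mu_0}\,.
\label{window}
\end{equation}

We turn to the slope $\sigma=r_0\omega'(r_0)=(1-q)/q+\dot q/q^2$, for arbitrary $\lambda$. Equation~(\ref{J}) gives
\begin{equation}
-q^2zD\,\sigma=J-q(1-q)zD\,.
\label{slope0}
\end{equation}
The case $D=0$ has been excluded, and if $D<0$ then Eq.~(\ref{lemma}) shows that $\sigma>0$. To treat $D>0$, we use $\lambda q/z=a^2\ln A+k^2\ln K$ to eliminate $\lambda$ from $J-q(1+3q)zD$. Collecting terms, we arrive at
\begin{equation}
-\frac{q^2D}{z}(\sigma+4)=\frac32(1-q)\left[(33+8q-q^2)\ln K-(15+9q^2)\ln A\right]+27-3q-15q^2+15q^3 .
\label{slope}
\end{equation}
The right hand side is positive, because $\ln K>\max(0,\ln A)$ and $33+8q-q^2>15+9q^2$. Thus the phantom throats fall into two branches,
\begin{equation}
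D>0\iff\sigma<-4\,,\qquad\qquad D<0\iff\sigma>0\,.
\label{branches}
\end{equation}
In the limit $\omega_0\to-1$, Eq.~(\ref{slope}) reduces to
\begin{equation}
\sigma\to-4-\frac{12}{2\ln K_*-1}\,.
\label{limit}
\end{equation}
Reference~\cite{GL} reports the positive branch only,\footnote{We do not use the throat coefficient $\mathcal B$ as printed in Ref.~\cite{GL}, where the product $(1+3\omega_0)(1-3\omega_0)$ lacks a factor $1/3$.} which we now see requires $\lambda<4$, that is, $\mu_0>4.03\,m_P$.

\section{Asymptotically flat self-sustained wormholes}
\label{sec:self}

In this Section we continue the throats to infinity, without restricting the sign of $b'(r_0)$. Suppose that $\lambda>6/e$, and that a number $\kappa$ has been chosen with
\begin{equation}
1<\kappa\le K_*\,,\qquad D_0\equiv2\lambda-6x_0-h'(\kappa)>0\,.
\label{kappa}
\end{equation}
We shall show that each throat radius with $z_0=1/(Mr_0)^2<\kappa/2$ belongs to exactly one solution, and that this solution is asymptotically flat.

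Consider the convex set
\begin{equation}
\mathcal S=\{(z,y,P):\ 0\le z\le\kappa/2,\ y\le z,\ P\le z\}\,.
\end{equation}
On $\mathcal S$, Eq.~(\ref{AC}) gives $A\ge0$ and $C\ge-2z\ge-\kappa$. Hence $D\ge D_0$, and $\mathcal H$ is strictly decreasing in $P$. At the throat, where $y=z=z_0$, we have $\mathcal H=\varphi(2z_0)<0$ for $P=z_0$, while $\mathcal H\to+\infty$ as $P\to-\infty$. There is thus exactly one root with $q<1$. Since $\mathcal H=2h(3z_0/2)$ for $P=0$, this root is positive precisely when $z_0>2/3$. The implicit function theorem expresses $b'$ as a $C^1$ function of $(r,b)$, so there is a unique local solution, and it is $C^2$.

The main point is that the inequality
\begin{equation}
q<\max(u,0)\,,
\label{inv}
\end{equation}
which holds at the throat, is preserved. As long as it holds, $u$ decreases wherever it is positive. Therefore $u<1$ for $r>r_0$, and the solution lies in $\mathcal S$. Suppose that equality is reached for the first time at some radius. If $u\ge0$ there, then $P=y\ge0$ and $A>0$, so that $J=4E>0$. If $u<0$, then $P=0$ and $0<A<C$, and Eq.~(\ref{H}) forces $C>1$. In this case $P-y>0$ and $3h'(A)+5h'(C)>5-6x_0>0$, so again $J>0$. In both cases $\dot q<0$ by Eq.~(\ref{J}), whereas $\max(u,0)$ has zero derivative. The difference $q-\max(u,0)$ cannot then have reached zero from below, and this proves Eq.~(\ref{inv}).

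Next, Eq.~(\ref{H}) implies $P\ge-1/(e\lambda)$, and $\dot y=P-3y$ then implies $y\ge-1/(3e\lambda)$. The solution therefore stays in a compact subset of $\mathcal S$. There $D\ge D_0$, and $\dot q$ is bounded on every finite interval of $r$, so the solution extends to all $r\ge r_0$. It is unique among $C^1$ solutions, because the implicit function theorem applies at each of its points.

To find the behavior at infinity, note that $\limsup y\le0$, and suppose that $\liminf y=-\eta<0$. There is a sequence $r_n\to\infty$ on which $y\to-\eta$ and $\dot y\to0$. (Take local minima if $y$ has no limit, and use the mean value theorem if it has one.) On this sequence $P\to-3\eta$ and $A,C\to9\eta$, so that Eq.~(\ref{H}) gives
\begin{equation}
9\eta\ln(9\eta)=-\lambda/6\,.
\end{equation}
This is impossible for $\lambda>6/e$, since $x\ln x\ge-1/e$. Hence $y\to0$, and the monotonicity of $\mathcal H(0,0,P)$ for $P\le0$ gives $P\to0$. As $h(x)=o(x)$ for small $x$, Eq.~(\ref{H}) now yields $P=o(z+|y|)$, that is, $q=o(1+|u|)$. It follows from $\dot u=q-u$ that $u\to0$ and $q\to0$.

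Consequently $A$ and $C$ are $O(z)$, and $q=O(r^{-2}\ln r)$. Thus $b$ has a finite limit $2Gm$, where $m$ is the ADM mass of each end. Inserting $A,C=6z[1+O(1/r)]$ into Eq.~(\ref{H}) and integrating, we obtain
\begin{equation}
b(r)=2Gm+\frac{9G}{2\pi^2r}\left[\ln\frac{M^2r^2}{6}+2\right]+O\!\left(\frac{\ln r}{r^2}\right).
\label{tail}
\end{equation}
The leading correction is the same for all the solutions, and corresponds to a negative energy density.

In terms of the proper radial distance $l$ we have $d^2r/dl^2=(u-q)/(2r)$, which is a $C^1$ function of $r$ and is positive at the throat. The two copies therefore join with an even $C^3$ function $r(l)\ge r_0$, defined for all real $l$. The spacetime is the product of the time axis with a complete Riemannian manifold, so it is geodesically complete and free of horizons.

The solutions are ordered by their mass. Let $\Delta b$ be the difference between two of them, the one with the larger throat being taken first, so that $\Delta b>0$ at the larger throat. Subtracting the two copies of Eq.~(\ref{H}) gives
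\begin{equation}
\Delta b'=-\frac{\langle9h'(A)+15h'(C)\rangle}{r\,\langle D\rangle}\,\Delta b\,,
\end{equation}
where the averages are over the segment in $\mathcal S$ that joins the two solutions at fixed $r$. The coefficient is continuous and is $O(r^{-3}\ln r)$ at infinity. Hence $\Delta b$ has a positive limit.

For $\lambda\ge4$, Eq.~(\ref{four}) allows the choice $\kappa=K_*$, and the condition $z_0<K_*/2$ becomes $r_0>r_{\min}$. No other throats exist. For $0<q<1$ this was shown in Section~\ref{sec:field}. For $q\le0$, Eq.~(\ref{H}) gives $h(A)\le1/(2e)$, whence $A<1.2$ and $z_0\le2A/3<K_*/2$. We have thus established our first main result.

\emph{Let $\lambda\ge4$, that is, $\mu_0\le\pi e^{1/4}m_P\simeq4.03\,m_P$. Equation~(\ref{self}) has a wormhole solution with throat radius $r_0$ if and only if $r_0>r_{\min}$. This solution is unique, geodesically complete and asymptotically flat, with the expansion (\ref{tail}), and its mass increases strictly with $r_0$. The throat is phantom if and only if $r_0<r_{\max}$. Each $\omega_0<-1$ occurs for exactly one solution, whose radius is given by Eq.~(\ref{radius}).}

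For $\mu_0=m_P$, the phantom throats range from about $0.254$ to $0.786$ Planck lengths. In Appendix~\ref{app:mass} we show that all the masses are positive when $\lambda\ge300$.

Phantom wormholes persist at somewhat larger $\mu_0$. The choice $\kappa=3/2$ satisfies Eq.~(\ref{kappa}) for every $\lambda>6/e$, since $h'(3/2)<2.72$. The throats with $2/3<z_0<3/4$ then give asymptotically flat phantom wormholes for all $\mu_0<5.43\,m_P$.

Some restriction on $\mu_0$ is nevertheless necessary. Let $\lambda\le2/3$. The quantity $\max(|A|,|C|)$ exceeds $1$ at a phantom throat and tends to zero at a flat end, so it equals $0.4$ somewhere. At that point Eqs.~(\ref{lin}) and (\ref{H}) require
\begin{equation}
0\le A+C+\frac2\lambda\left[h(A)+h(C)\right]\le g(|A|)+g(|C|)\,,\qquad g(x)=x+3h(x)\,.
\end{equation}
Now $g(0.4)<-0.039$, whereas $g<0.034$ on $[0,0.4]$. The latter bound follows on $[0,x_0]$, where $g$ is concave, from the tangent at $x=e^{-5/2}$, and on $[x_0,0.4]$ from convexity. This is a contradiction. Hence \emph{there is no asymptotically flat phantom wormhole for $\lambda\le2/3$}, in particular for $\mu_0\ge9.9\,m_P$, although phantom throats exist for every $\lambda$.

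\section{Equation of state and pressure}
\label{sec:eos}

We now allow $\lambda>0$ to be arbitrary. At any point where $0<q<u\le1$, Eq.~(\ref{AC}) gives $|A|,|C|<6z$, while $P>0$ requires one of them to exceed $1$. Phantom energy can therefore be present only where
\begin{equation}
r<\frac{\sqrt6}{M}\simeq\frac{1.573}{\mu_0}\,.
\label{confine}
\end{equation}
No asymptotic condition enters this bound. It excludes every profile $\omega(r)$ that remains in the phantom regime at large $r$, and a constant $\omega<-1$ in particular.

Consider a solution with a phantom throat at which $D>0$. As long as $0<q\le u$, $D$ cannot vanish, by Eq.~(\ref{lemma}). Nor can the solution reach $q=u>0$, since there $J=4E>0$ and the derivative of $q-u$ would be negative. By Eq.~(\ref{confine}), it must then reach $q=0$ at a finite radius $r_p$. As $b$ has been increasing, $u(r_p)>0$, and so $\omega\to-\infty$.

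A throat with $D<0$ lies on the wrong sheet of the surface $\mathcal H=0$, because $D>0$ at a flat end. A solution might still hope to change sheets at a point where $D$ and $J$ vanish together. In Appendix~\ref{app:slope} we prove that no asymptotically flat wormhole arises in this way. Together with Eq.~(\ref{branches}), this gives our second main result.

\emph{For any $G>0$ and $\mu_0>0$, every asymptotically flat $C^2$ solution of Eq.~(\ref{self}) with a phantom throat satisfies}
\begin{equation}
r_0\,\omega'(r_0)<-4\,.
\label{main}
\end{equation}
\emph{Moreover, $\omega<-1$ on an interval $[r_0,r_p)$ with $r_p\le\sqrt6/M$, and $\omega\to-\infty$ as $r\to r_p$ from below.}

The constant in Eq.~(\ref{main}) cannot be improved. By Eq.~(\ref{limit}), the solutions of Section~\ref{sec:self} approach it when $\omega_0\to-1$ and then $\lambda\to\infty$. The pole of $\omega$ is harmless, since it only marks a zero of the energy density, and the stress-energy tensor (\ref{efe}) is finite there.

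Finally, we consider the pressure. The framework of Ref.~\cite{GL} has no one loop equation for $p_r$, which is assigned through Eq.~(\ref{efe}). Since Eq.~(\ref{self}) plays the role of the Hamiltonian constraint, another possibility is to take the lapse $N=e^{\Phi}$ as its multiplier and to vary
\begin{equation}
I[N,b]=\int dr\,\frac{N\,r^2}{\sqrt{1-b/r}}\;\mathcal H\,.
\end{equation}
This is an additional hypothesis, as it neglects any dependence of the one loop energy on the gradients of $N$. The variation of $N$ returns Eq.~(\ref{H}), so the form functions are unchanged. With $\psi=ND/\sqrt{1-b/r}$, the variation of $b$ gives $rD\psi'=[9h'(A)+15h'(C)]\psi$. For the solutions of Section~\ref{sec:self}, normalized by $N(\infty)=1$, we find
\begin{equation}
N=\frac{2\lambda}{D}\sqrt{1-\frac br}\;
\exp\left[-\int_r^\infty\frac{9h'(A)+15h'(C)}{\bar r\,D}\,d\bar r\right].
\label{lapse}
\end{equation}
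If the one loop term is dropped, this formula gives the Schwarzschild lapse. The integral is finite down to the throat, because $D\ge D_0$. Hence $N$ vanishes as $\sqrt{r-r_0}$, and with this prescription the surface $r=r_0$ would be a horizon. Thus the spatial geometry is fixed by the one loop energy density, whereas its traversability depends on the pressure assigned in Ref.~\cite{GL}.

\section{Conclusion}
\label{sec:conclusion}

Self-sustained phantom wormholes were previously known only through conditions at the throat. We have treated the self-sustaining equation as an implicit differential equation for the form function, and have found all of its wormhole solutions for $\mu_0\le4.03\,m_P$. They form a one-parameter family of complete, asymptotically flat geometries of finite mass. The phantom members of the family fill the interval (\ref{window}) and realize each $\omega_0<-1$ once. In the classical models the concentration of phantom energy near the throat is imposed, whereas here it follows from the field equation.

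The profile $\omega(r)$ is quite different from the one suggested by the local analysis. The throats with a positive slope occur only for trans-Planckian $\mu_0$, and they never extend to a flat end. In an asymptotically flat phantom wormhole the slope is steep and negative. The phantom region ends where the energy density vanishes, without crossing $\omega=-1$.

Some limitations should be noted. We have not classified all the solutions for $\lambda<4$, and the existence of asymptotically flat phantom wormholes is left undecided for $2/3<\lambda\le6/e$. More importantly, Eq.~(\ref{self}) rests on the variational and WKB approximations and on the renormalization procedure of Refs.~\cite{Garattini,GL}, and it is only the energy component of the semi-classical equations. Equation~(\ref{lapse}) shows that the missing component can decide between a throat and a horizon. The next step is therefore a direct computation of the one loop graviton pressure, for which the geometries obtained here provide definite backgrounds.

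\appendix

\section{Exclusion of the throats with a positive slope}
\label{app:slope}

Suppose that an asymptotically flat $C^2$ solution has a phantom throat with $D<0$. We shall derive a contradiction.

While $0<q\le u$, Eqs.~(\ref{J}) and (\ref{lemma}) show that $D$ stays negative and $q$ increases. By Eq.~(\ref{end}) this cannot go on forever, so there is a first radius $r_1$ with $q=u=u_1>0$. At $r_1$ we have $D<0$ and $\dot q>0$. Just beyond it $q>u$, and $u$ increases. Since $u\to0$ at infinity, there is a next radius $r_2$ with $q=u=u_2$, where $u_1<u_2<1$ and $\dot q\le0$. There $J=4E>0$, and hence $D>0$. Let $r_3\in(r_1,r_2)$ be the first zero of $D$. At $r_3$ we have $J=0$ and $\delta\equiv P-y>0$.

\emph{The case $\lambda\le\sqrt e$.} At $r_1$ and $r_2$ we have $A=6(1-u)z$ and $C=(6-8u)z$, so that $A(r_2)<A(r_1)$. By Eq.~(\ref{lemma}), $K\equiv-C>A$ at $r_1$. This means $u_1>6/7$, so $K>A$ also holds at $r_2$. At both points $2P=A+K$, and Eq.~(\ref{H}) reads $\varphi(K)=-\varphi(A)$. It follows that $0<A<K_*<K$, and that $K$, and hence $D$, is a function of $A$ alone.

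For $A\le e^{-1/2}$ we have $D<2\lambda-h'(K_*)=\lambda-K_*\le0$. For $A\ge e^{-1/2}$ we use $h''(A)\ge2$, $\varphi'(A)\ge-\lambda/2$, $\varphi'(K)>K$ and $0<h''(K)\le3K$ to obtain
\begin{equation}
\frac{dD}{dA}=3h''(A)+h''(K)\,\frac{\varphi'(A)}{\varphi'(K)}\ge6-\frac{3\lambda}{2}>0\,.
\end{equation}
Thus $D(r_1)<0$ implies $D(r_2)<0$, which is a contradiction.

\emph{The case $\lambda>\sqrt e$.} Since $D<0$ at the throat, $\lambda<4$. Therefore $\sqrt e<K_*<2.35$ and $K_*<\lambda$. We first bound $z_0$. Let $A_0$ and $K_0$ be the values of $A$ and $-C$ at the throat. Equation~(\ref{throat}), the convexity of $\varphi$ on $[1,\infty)$, and $\varphi'(K_*)=K_*+\lambda/2<3\lambda/2$ give
\begin{equation}
K_*-K_0\ge A_0\left(\frac13-\frac{2}{3e\lambda}\right)>\frac{A_0}{6}\,.
\end{equation}
Also $3h'(A_0)<h'(K_0)-2\lambda<0$, so that $A_0<e^{-1/2}$. Hence, along the whole solution,
\begin{equation}
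z\le z_0=\frac{A_0+3K_0}{6}<\frac{K_*}{2}+\frac{A_0}{12}<\frac{K_*}{2}+0.051\,.
\label{zbound}
\end{equation}

Next we show that $A>-x_0$ on $[r_0,r_3]$. At a point with $A=-x_0$ and $D\le0$, we would have $C=-K<0$ with $h'(K)\ge2\lambda+6x_0>h'(K_*)+1.33$. Since $h''\le5$ on $[1,e]$, this gives $K>K_*+0.26$. Equation~(\ref{lin}) then yields $z\ge(A+3K)/6>K_*/2+0.09$, contrary to Eq.~(\ref{zbound}).

At $r_3$ we therefore have $h'(A)\ge-2x_0$. The condition $D=0$ gives $C=-K$, with $K>1$ and $h'(K)=2\lambda+3h'(A)$. The condition $J=0$ and Eq.~(\ref{lin}) give
\begin{equation}
\delta=\frac{2E}{3\lambda+6h'(K)}\,,\qquad P=\frac{A+K+3\delta}{2}\,,\qquad
z=\frac{2A}{3}+\frac K2+\frac{3\delta}{4}\,.
\label{r3}
\end{equation}
Moreover, $K>K_*$. If $h'(A)\ge0$, this follows from $h'(K)\ge2\lambda>h'(K_*)$. Otherwise $0<A<e^{-1/2}$, and Eq.~(\ref{H}) gives $\varphi(K)=-\varphi(A)+3\lambda\delta/2>0$.

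Put $\ell=\ln K$, so that $\ell>1/2$ and $\lambda<2K\ell$. We have $E=A^2+h(A)+K^2(1+\ell)$, and $A^2+h(A)\ge-e^{-3}/2$. Using also $K\ge\sqrt e\,(\ell+\frac12)$ and $(\ell+\frac12)(1+\ell)\ge\frac35(1+3\ell)$, we find
\begin{equation}
\delta>\frac{K^2(1+\ell)-0.025}{3K(1+3\ell)}>\frac{\sqrt e}{5}-0.003>0.32\,.
\end{equation}
Equation~(\ref{r3}) now gives $z>K_*/2-2x_0/3+0.24>K_*/2+0.09$. This contradicts Eq.~(\ref{zbound}) and completes the proof.

\section{Computation of a lower bound on the mass}
\label{app:mass}

Let $\lambda\ge300$ and $s=M^2r^2$. At a point where $0\le u\le1$ and $q<0$, the numbers $\xi_i=r^2|U_i|$ are at most $6+3|q|/2$, and Eq.~(\ref{self}) reads
\begin{equation}
\lambda|q|=\sum_{i=1}^2\frac{\xi_i^2}{s}\ln\frac{s}{\xi_i}\le\frac{\xi_1+\xi_2}{e}\,.
\end{equation}
Hence $|q|\le12/(e\lambda-3)$, and $\xi_i\le\alpha\equiv6.03$. Each term of the sum is then at most $s/(2e)$ for $s\le\sqrt e\,\alpha$, and at most $(\alpha^2/s)\ln(s/\alpha)$ for larger $s$. Integrating these bounds over all $r>0$, we find that as long as $b\ge0$,
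\begin{equation}
b(r)\ge r_0-\frac{16\,\alpha^{3/2}}{3e^{1/4}\lambda M}>r_0-\frac{62}{\lambda M}\,.
\end{equation}
On the other hand $K_*>40$, so that
\begin{equation}
r_0>r_{\min}=\frac{2\sqrt{2K_*}\,\ln K_*}{\lambda M}>\frac{65}{\lambda M}\,.
\end{equation}
Therefore $b$ never reaches zero, and $2Gm\ge r_0-62/(\lambda M)>0$.

\end{document}
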